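\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\def\eq#1{Eq.~(\ref{#1})}

\begin{document}
\begin{center}
{\Large\bf High density QCD from the maxima\\[2mm] in ratios of structure functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The maxima in $Q^2$ of $R=F_L/F_T$ and of its diffractive analogue $R^D$ were proposed, from model calculations, as a measure of the saturation scale $Q_s$. We prove this in the leading order dipole picture at fixed coupling, and show that the height of the maximum separates linear from non-linear evolution. For massless quarks $R$ must exceed $2/9$ at some $Q^2$. BFKL evolution removes the excess as $16/(567\,\zeta(3)\,\bar\alpha_s\ln(1/x))$, independently of the input. Under Balitsky--Kovchegov evolution the excess tends to a positive constant, and the maxima of both ratios lie within a bounded factor of $Q_s^2$, for any quark masses.
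\end{abstract}

\section{Introduction: the goal and the main results}
\subsection{Maxima in ratios}

Gotsman, Levin, Lublinsky, Maor, Naftali and Tuchin \cite{THERA} looked for signals of parton saturation that do not depend on the details of a model. To measure $Q_s(x)$ they proposed the position $Q^2_{max}(x)$ of the maximum, at fixed $x$, of
$$R=F_L/F_T\qquad\mbox{and}\qquad R^D=F^D_L/F^D_T .$$
Their evidence was a numerical study of the Glauber--Mueller formula, used as a first iteration of the non-linear evolution equation. Two questions remain. Does the maximum follow $Q_s$ for the exact solution? Can linear evolution imitate it?

With $Y=\bar\alpha_s\ln(x_0/x)$ and $\bar\alpha_s=\alpha_sN_c/\pi$, our answers are as follows.
\begin{enumerate}
\item {\bf No assumption on the evolution.} For massless quarks both ratios exceed $2/9$ at some $Q^2$. The function $R(Q^2)$ fixes the dipole cross section up to normalization (Theorem~\ref{T1}).
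\item {\bf Linear (BFKL) evolution.} For massless quarks both ratios are at most $2/9+O(1/Y)$, uniformly in $Q^2$ and in the target. For $R$ the coefficient of $1/Y$ is found exactly (Theorem~\ref{T2}).
\item {\bf Non-linear evolution.} The heights of both maxima tend to constants strictly above $2/9$, and $\ln Q^2_{max}=\ln Q_s^2+O(1)$ (Theorem~\ref{T3}).
\end{enumerate}

\subsection{Brief summary of earlier work}

The maxima were studied in eikonal models in Ref.~\cite{GLMMT}. It was argued there that $Q^2_{max}\propto Q_s^2$ for $R$, but $Q^2_{max}\approx m_fQ_s$ for $R^D$, where $m_f$ is the quark mass. For the exact evolution at large $Y$, Theorem~\ref{T3} confirms the first estimate and rules out the second.

The standard model independent result is the bound $R\le0.37248$ of Ewerz and Nachtmann \cite{EN}. It does not depend on energy and does not locate the maximum. Common parameterizations of the dipole cross section give maxima $F_L/F_2\approx0.216$--$0.224$, that is $R\approx0.28$--$0.29$ \cite{NP}.

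The number $2/9$ is the ratio of the photon impact factors \cite{CH} at anomalous dimension $1/2$. Navelet, Peschanski, Royon and Wallon \cite{NPRW} obtained it as an upper limit on $R$ in the saddle point approximation to BFKL evolution. We shall see that the exact ratio always overshoots this limit. The recovery of the dipole amplitude from cross sections, rather than from their ratio, is studied in Ref.~\cite{INV}.

\subsection{Main idea}

{\em The function $2R/(2-R)$ is a potential in the variable $\ln Q^2$ whose ground state energy is exactly $-1/4$. The ground state is $\sigma_{dipole}/r$, smeared with the photon wave function.}

The excess of $R$ over $2/9$ therefore measures the curvature of $\sigma_{dipole}/r$ as a function of $\ln r^2$. Linear evolution flattens this function by diffusion. Saturation keeps it peaked near $r=1/Q_s$.

\subsection{Status of theory}

Let $N(Y,\ell,b)$ be the amplitude for a dipole of size $r$, with $\ell=\ln(r^2Q_0^2)$. As in Ref.~\cite{THERA}, the impact parameter $b$ is treated as a parameter. The Balitsky--Kovchegov (BK) equation \cite{BK} is
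\begin{equation}\label{BK}
\partial_YN(\ell)=\int dP(w)\,\big[N(\ell+\xi_1)+N(\ell+\xi_2)-N(\ell)-N(\ell+\xi_1)N(\ell+\xi_2)\big],
\end{equation}
where $dP=d^2w/(2\pi|w|^2|1-w|^2)$, $\xi_1=\ln|w|^2$ and $\xi_2=\ln|1-w|^2$. Without the last term it is the BFKL equation, with eigenfunctions $e^{\gamma\ell}$ and eigenvalues $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$, $0<{\rm Re}\,\gamma<1$.

The minimum of $\chi(\gamma)/\gamma$ is $v=4.883\ldots$, attained at $\gamma_c=0.6275\ldots$. Up to a constant factor, the saturation scale is \cite{TW}
\begin{equation}\label{QS}
Q_s^2=Q_0^2\,e^{t_s(Y)},\qquad t_s(Y)=vY-\frac{3}{2\gamma_c}\ln Y .
\end{equation}
We take \eq{QS} as the definition of $Q_s$.

\section{The framework}
\subsection{General description}

Put $t=\ln(Q^2/Q_0^2)$. Up to a common constant factor, the photon cross sections for massless quarks are \cite{NZ}
\begin{equation}\label{DIP}
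\sigma_{T,L}(t)=\int d\ell\;k_{T,L}(\ell+t)\,\sigma(\ell),
\end{equation}
$$k_T(s)=\int_0^1dz\,(z^2+\bar z^2)\,\omega^2K_1^2(\omega),\qquad
k_L(s)=\int_0^1dz\,4z\bar z\,\omega^2K_0^2(\omega),$$
with $\bar z=1-z$ and $\omega^2=z\bar z\,e^s=z\bar z\,Q^2r^2$. Inclusive scattering and diffractive $q\bar q$ production correspond to
$$\sigma^{(1)}=2\int d^2b\,N\qquad\mbox{and}\qquad\sigma^{(2)}=\int d^2b\,N^2 ,$$
and $\sigma_L/\sigma_T$ is then $R$ and $R^D$ respectively.

Below, $c$ and $C$ are positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. The behaviour of $K_{0,1}$ at zero and at infinity gives
\begin{equation}\label{KER}
k_T(s)\asymp\min(1,e^{-s}),\qquad k_L(s)\le C\min(e^{s/2},e^{-2s}).
\end{equation}

\subsection{Initial conditions}

Let $S(b)\le1$ be the profile of the target. Put $\beta(b)=\ln(1/S(b))$, and let $A(s)$ be the area of the set $\{\beta\le s\}$. For the BK equation we assume that $0<A(1)<\infty$ and $A(2s)\le CA(s)$ for $s\ge1$. The disc, Gaussian, exponential and Woods--Saxon profiles all qualify.

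The initial amplitude $N_0\in[0,1]$ is continuous in $\ell$. For some $a\ge1$ and $\gamma_0\in(\gamma_c,1)$ it satisfies
\begin{equation}\label{IC}
N_0\le Ce^{\gamma_0(\ell-\beta/a)},\qquad N_0\ge c\quad\mbox{for }\ell\ge a(1+\beta).
\end{equation}
This includes the Glauber--Mueller form $1-e^{-S(b)\Omega(r)/2}$, provided that $\Omega\asymp r^2$ at large $r$ and that $\Omega/r^2$ grows more slowly than any power as $r\to0$. We call the target {\em uniform} if $N_0$ is independent of $b$ in a disc and vanishes outside it.

\subsection{The dipole cascade}

\eq{BK} is derived from Mueller's cascade \cite{MU}, in which each dipole splits at the rate $dP(w)$. Let $e^{X_i(Y)}$ be the squared sizes of the descendants of a dipole of unit size. The solutions of the two equations are
\begin{equation}\label{CAS}
N^{BK}=1-\E\prod_i\big[1-N_0(\ell+X_i(Y))\big],\qquad N^{BFKL}=\E\sum_iN_0(\ell+X_i(Y)).
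\end{equation}

Let $\xi_+\ge\xi_-$ be the ordered pair $\xi_1,\xi_2$. For $0<\theta<1$,
$$\int dP\,\big[\min(1,\xi_+^2)+e^{\theta\xi_+}{\bf 1}_{\xi_+>1}+e^{\theta\xi_-}\big]<\infty .$$
Under this condition the cascade exists without a cutoff, as a branching L\'evy process, and $\E\sum_ie^{\gamma X_i(Y)}=e^{Y\chi(\gamma)}$ (\cite{BM}, Theorem 1.1). We need two further properties.

\begin{lemma}\label{L1}
Let $\theta>0$, $1\le p\le2$ and $p\theta<1$. Then
$$\E\Big(\sum_ie^{\theta X_i(Y)}\Big)^p\le C(Y,\theta)\,\frac{e^{Y\chi(p\theta)}}{1-p\theta}.$$
\end{lemma}

\begin{proof}
The process $M_Y=e^{-Y\chi(\theta)}\sum_ie^{\theta X_i(Y)}$ is a purely discontinuous martingale. When dipole $i$ splits, $M$ jumps by $e^{-Y\chi(\theta)+\theta X_i}J(w)$, where $J=|w|^{2\theta}+|1-w|^{2\theta}-1$. Since $p\le2$ and $\chi>0$, the Burkholder--Davis--Gundy inequality gives
$$\E|M_Y-1|^p\le C\,\E\sum_{\rm jumps}|\Delta M|^p\le C\int_0^YdY'\,e^{Y'\chi(p\theta)}\int dP\,|J|^p .$$
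The last integral converges at $w=0$ and $w=1$. Large $|w|$ contributes at most $C/(1-p\theta)$.
\end{proof}

The second property is geometric scaling, which is known \cite{TW}. We need it together with a uniform bound, so we deduce it from a theorem of Madaule. From now on
$$y=\ell+t_s(Y)=\ln(r^2Q_s^2),\qquad\tau=t-t_s(Y)=\ln(Q^2/Q_s^2),$$
so that $\ell+t=y+\tau$.

\begin{lemma}\label{L2}
There is a random variable $Z>0$ with the following property. Put $W(y)=1-\E\exp(-Ze^{\gamma_cy})$. Let $N$ be the BK solution with a continuous initial value $f\not\equiv0$, where $0\le f\le\min(1,C_0e^{\gamma_0\ell})$. Then, for some constant $c_f$,
$$N\to W(y+c_f)\quad(Y\to\infty,\ y\mbox{ fixed}),\qquad N\le Ce^{3y/5}\quad(Y\ge2).$$
The constant $C$ depends only on $C_0$ and $\gamma_0$.
\end{lemma}

\begin{proof}
We first state the result we use (\cite{MAD}, Theorem 1.1 and Proposition 2.1). Consider a supercritical, non-lattice branching random walk which survives almost surely. Infinitely many children are allowed. Suppose that the positions $V$ in the first generation obey
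$$\E\sum e^{-V}=1,\qquad\E\sum Ve^{-V}=0,\qquad\E\sum V^2e^{-V}<\infty,$$
and that $\sum e^{-V}$ and $\sum V_+e^{-V}$ have a finite moment of some order greater than one. Then $Z=\lim_n\sum Ve^{-V}$, with the sum over generation $n$, exists and is positive. With $\tilde V=V-\frac32\ln n$:
\begin{itemize}
\item[(a)] The points $\tilde V+\ln Z$ converge in law, jointly with $Z$, to a point process independent of $Z$. It is a Poisson process of intensity ${\rm const}\cdot e^sds$, with each point replaced by an independent copy of one random cluster.
\item[(b)] For $\eta>1$, $s\ge1$ and $n\ge2$, the sum $U_\eta=\sum e^{-\eta\tilde V}$ obeys $\Prob(U_\eta\ge e^{\eta s})\le C_\eta(1+s)e^{-s}$.
\end{itemize}

Take $V=\gamma_c(vY-X_i(Y))$ at $Y=n\delta$, for any $\delta>0$. The two equalities follow from $\chi(\gamma_c)/\gamma_c=\chi'(\gamma_c)=v$. The moment conditions follow from the smoothness of $\chi$ and from Lemma~\ref{L1} with $\theta$ near $\gamma_c$. Also $\tilde V=\gamma_c(t_s-X_i)+{\rm const}$.

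Put $\eta=\gamma_0/\gamma_c$ and $q=3/(5\gamma_0)<1/\eta$. By \eq{CAS} and (b),
$$N\le\E\min(1,Ce^{\gamma_0y}U_\eta)\le Ce^{3y/5}\,\E U_\eta^q\le Ce^{3y/5}.$$
For $\delta=1$ this is the bound at integer $Y$. For other $Y$, first evolve over the fractional part. This multiplies $C_0$ by at most $e^{\chi(\gamma_0)}$.

Next, the product in \eq{CAS} can be restricted to $|\tilde V|\le D$, with an error that vanishes as $D\to\infty$, uniformly in $n$. Indeed, by (b), a point with $\tilde V<-D$ is present with vanishing probability. The points with $\tilde V>D$ contribute at most $Ce^{-(\eta-\eta')D}U_{\eta'}$ for $1<\eta'<\eta$, and $U_{\eta'}$ is tight.

We may therefore apply (a). Since the intensity is exponential, the Poisson formula gives $N\to1-\E\exp(-C_fZe^{\gamma_cy})$. Here $C_f>0$ because $f\not\equiv0$, and $C_f<\infty$ by the bound above. Finally, a continuous function of $Y$ that converges along $Y=n\delta$ for every $\delta>0$ converges as $Y\to\infty$ \cite{KIN}.
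\end{proof}

\section{Predictions}
\subsection{The lower bound on the maximum}

\begin{theorem}\label{T1}
Let the quarks be massless, and let $\sigma\ge0$ satisfy $0<\int_0^\infty\sigma\,dr/r^2<\infty$. Put $R=\sigma_L/\sigma_T$ and
$$u=\frac{2R}{2-R},\qquad g=e^{t/2}\,\frac{2\sigma_T-\sigma_L}{4}.$$
Then $g$ is positive, bounded and integrable, and
\begin{equation}\label{SCH}
-g''-u\,g=-\tfrac14\,g .
\end{equation}
Moreover,
\begin{equation}\label{SUM}
\int_0^\infty dQ\,\Big(\sigma_L-\frac29\,\sigma_T\Big)=0,\qquad\sup_{Q^2}R>\frac29,
\end{equation}
and the function $R(Q^2)$ determines $\sigma$ up to a constant factor.
\end{theorem}

\begin{proof}
We use $\int_0^\infty d\omega\,\omega^{1+2\gamma}K_0^2=2^{2\gamma-1}\Gamma^4(1+\gamma)/\Gamma(2+2\gamma)$. The integral with $K_1^2$ is $(1+\gamma)/\gamma$ times this. The integrals over $z$ are beta functions, and $h_{T,L}(\gamma)=\int ds\,e^{\gamma s}k_{T,L}(s)$ take the known form \cite{CH}
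$$h_L=2\gamma(1-\gamma)\,h,\qquad h_T=[2+\gamma(1-\gamma)]\,h,$$
\begin{equation}\label{MEL}
h(\gamma)=\frac{4^\gamma\,\Gamma^4(1+\gamma)\,\Gamma^2(1-\gamma)}{\gamma(3-2\gamma)\,\Gamma(2+2\gamma)\,\Gamma(2-2\gamma)} .
\end{equation}
Thus $k=(2k_T-k_L)/4$ has the transform $h$, and $k_L=-2(k'+k'')$.

Since $K_0<K_1$ and $2z\bar z\le z^2+\bar z^2$, we have $k_L<2k_T$. By \eq{KER}, $\sup k_L/k_T<2$. Hence $k>0$ and $u$ is bounded.

The function $g$ is a convolution of the bounded integrable function $e^{s/2}k$ with the integrable function $e^{-\ell/2}\sigma$. So it is positive, bounded and integrable. For $G=e^{-t/2}g$ we have $\sigma_L=-2(G'+G'')$ and $u=\sigma_L/(2G)$. These two relations give \eq{SCH}.

By \eq{SCH}, $g''$ is integrable. Hence $g$ and $g'$ vanish at infinity and $\int g''dt=0$. This is the sum rule, since $g''=e^{t/2}(2\sigma_T-9\sigma_L)/16$. If $R\le2/9$ everywhere, the sum rule forces $g''\equiv0$, which is impossible for a positive integrable function.

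Two cross sections with the same $R$ give two solutions of \eq{SCH}. Their Wronskian is constant and vanishes at infinity, so they are proportional. Since $h(\frac12+i\nu)\ne0$ for real $\nu$, the cross sections are proportional as well.
\end{proof}

The hypothesis holds for any bounded cross section with colour transparency. An excess over $2/9$ at one energy therefore says nothing about the evolution. We turn to its energy dependence.

\subsection{The upper bound for linear evolution}

For $Y>3/2$ define
\begin{equation}\label{KAP}
\kappa(Y)=\frac{\int d\nu\,\nu^2\,e^{Y\chi(1/2+i\nu)}}{\int d\nu\,e^{Y\chi(1/2+i\nu)}} .
\end{equation}
Both integrals converge, since $e^{Y\chi}\asymp|\nu|^{-2Y}$ at large $|\nu|$. Laplace's method gives $\kappa\sim1/(28\zeta(3)Y)$ as $Y\to\infty$.

\begin{theorem}\label{T2}
Let the quarks be massless, and let $N$ solve the BFKL equation with any input $N_0\ge0$ for which the cross sections are finite and non-zero. For all $Y>3/2$ and all $Q^2$,
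\begin{equation}\label{LIN}
R\le R_{lin}(Y)\equiv\frac{2+8\kappa(Y)}{9+4\kappa(Y)},\qquad R^D\le\frac{2+16\kappa(Y)}{9+8\kappa(Y)} .
\end{equation}
If the initial $\sigma^{(1)}$ satisfies the hypothesis of Theorem~\ref{T1}, then
\begin{equation}\label{ASY}
\sup_{Q^2}R=\frac29+\frac{16+o(1)}{567\,\zeta(3)\,Y}\qquad(Y\to\infty).
\end{equation}
\end{theorem}

We prove an inequality of Li--Yau type for the BFKL equation. As is usual for such inequalities \cite{LY}, it is checked on the Green function and extended by superposition.

\begin{proof}
Put $a_n=n+\frac12$. The series for $\psi$ gives $\chi(\frac12+i\nu)=4\ln2-\Phi(\nu^2)$, where
\begin{equation}\label{PHI}
\Phi(\nu^2)=\sum_{n\ge0}\frac{2\nu^2}{a_n(a_n^2+\nu^2)}
=\int_0^\infty d\vartheta\,(1-e^{-\nu^2\vartheta})\sum_{n\ge0}2a_ne^{-a_n^2\vartheta}.
\end{equation}
The right side has the L\'evy--Khintchine form. Hence $e^{-Y\Phi(\nu^2)}=\E e^{-\nu^2\Theta}$ for a positive random variable $\Theta$, and
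$$N(Y,\ell)=e^{4Y\ln2}\int d\ell'\,e^{(\ell-\ell')/2}p(\ell-\ell')N_0(\ell'),\qquad
p(s)=\E\,\frac{e^{-s^2/4\Theta}}{\sqrt{4\pi\Theta}} .$$

Let $\langle\cdot\rangle_s$ be the average over $\Theta$ with the extra weight $\Theta^{-1/2}e^{-s^2/4\Theta}$. Then
$$(\ln p)''={\rm Var}_s\Big(\frac{s}{2\Theta}\Big)-\Big\langle\frac1{2\Theta}\Big\rangle_s,\qquad
\frac{d}{d(s^2)}\Big\langle\frac1\Theta\Big\rangle_s=-\frac14{\rm Var}_s\Big(\frac1\Theta\Big)\le0 .$$
Therefore $(\ln p)''\ge-\langle1/(2\Theta)\rangle_0=-\kappa(Y)$. The last equality follows by doing the Gaussian integrals in \eq{KAP} at fixed $\Theta$.

Let ${\cal C}_\kappa$ be the class of functions $f\ge0$ for which $f(s)e^{\kappa s^2/2}$ is log-convex. It is invariant under shifts, reflection and multiplication by exponentials. By H\"older's inequality it is closed under positive superposition.

Since $p\in{\cal C}_\kappa$, the functions $N$, $\sigma^{(1)}$ and $g$ are in ${\cal C}_\kappa$. By \eq{SCH},
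$$u=\tfrac14-(\ln g)''-(g'/g)^2\le\tfrac14+\kappa .$$
In the same way $N^2$ and $\sigma^{(2)}$ are in ${\cal C}_{2\kappa}$, so $u\le\frac14+2\kappa$ for diffraction. With $R=2u/(2+u)$ we obtain \eq{LIN}.

For \eq{ASY}, let $\hat g_0$ be the Fourier transform of $g$ at $Y=0$. It is bounded and continuous, and $\hat g_0(0)>0$. At $t=0$, Laplace's method gives
$$u-\frac14=\frac{\int d\nu\,\nu^2\,\hat g_0(\nu)\,e^{-Y\Phi}}{\int d\nu\,\hat g_0(\nu)\,e^{-Y\Phi}}=\kappa(Y)\,(1+o(1)).$$
This matches the upper bound. Finally, $dR/du=64/81$ at $u=1/4$.
\end{proof}

\subsection{Maxima in ratios for non-linear evolution}

\begin{theorem}\label{T3}
Let $N$ solve the BK equation with the initial conditions of Section~2.2. Take finitely many flavours with fixed masses $m_f\ge0$. For each of the ratios $R$ and $R^D$ there are a constant $H>2/9$ and a finite set ${\cal M}\subset(0,\infty)$, both independent of the masses, with the following properties.
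\begin{enumerate}
\item For large $Y$ the ratio attains its supremum over $Q^2$, and this supremum tends to $H$.
\item For every global maximum, the distance from $Q^2_{max}/Q_s^2$ to ${\cal M}$ tends to zero. In particular,
$$\ln\frac{Q^2_{max}}{Q_0^2}=vY-\frac3{2\gamma_c}\ln Y+O(1).$$
\item For a uniform target, $H$ does not depend on the initial condition. For the inclusive ratio this universal value exceeds $82/365=0.2246\ldots$.
\end{enumerate}
\end{theorem}

We treat massless quarks here. Masses are added in Section~3.4, and the number in part 3 is derived in Section~3.5.

\paragraph{Bounds on the dipole cross sections.}
The evolution (\ref{CAS}) preserves order and monotonicity in $\ell$, and commutes with shifts of $\ell$. By \eq{IC}, $N_0\ge f(\ell-a\beta)$ with the non-decreasing function $f(\ell)=c\min(1,(\ell-a)_+)$. Lemma~\ref{L2} then gives, for all large $Y$ and uniformly in $b$,
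\begin{equation}\label{NB}
N\le Ce^{3(y-\beta/a)/5},\qquad N\ge c\quad\mbox{for }y\ge a\beta .
\end{equation}
We integrate over $b$, using $N\le1$ and $A(2s)\le CA(s)$. For $j=1,2$ this gives
\begin{equation}\label{SB}
\sigma^{(j)}\le Ce^{3jy/5}\quad\mbox{for all }y,\qquad\sigma^{(j)}\asymp A(y)\quad\mbox{for }y\ge a .
\end{equation}
Note that $A$ grows at most as a power. Keeping only $y\in[a,a+1]$ in \eq{DIP}, we get in both cases
\begin{equation}\label{ST}
\sigma_T\ge ce^{-\tau}\qquad(\tau\ge0).
\end{equation}

\paragraph{The region $Q\sim Q_s$.}
By Lemma~\ref{L2}, \eq{NB} and dominated convergence, $\sigma^{(j)}$ tends at fixed $y$ to a function proportional to $\int d^2b\,W^j(y+c(b))$. By \eq{KER} and \eq{SB}, the ratio tends to a limit $R_*(\tau)$, uniformly on bounded intervals.

The limiting cross section obeys \eq{SB}. Since $3/5>1/2$, Theorem~\ref{T1} applies to it, and
\begin{equation}\label{HH}
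H\equiv\sup_\tau R_*(\tau)>2/9 .
\end{equation}
We must now show that no other region competes with this one, uniformly in $Y$.

\paragraph{The region $Q\ll Q_s$.}
For $\tau\le-2a$, \eq{KER} and \eq{SB} give, for both $j$,
$$\sigma_L\le C\int ds\,k_L(s)A(|\tau|+|s|)\le CA(|\tau|),\qquad
\sigma_T\ge c\int_{|\tau|/2}^{|\tau|}dy\,A(y)\ge c\,|\tau|A(|\tau|).$$
Hence
\begin{equation}\label{LEFT}
R,\ R^D\le C/|\tau| .
\end{equation}
The lower bound on $\sigma_T$ used only dipoles with $r\le1/Q$.

\paragraph{The region $Q\gg Q_s$: diffraction.}
Here $\sigma_L\le Ce^{-6\tau/5}\int ds\,e^{6s/5}k_L(s)$, and the integral is finite by \eq{KER}. With \eq{ST},
\begin{equation}\label{RD}
R^D\le Ce^{-\tau/5}\qquad(\tau\ge0).
\end{equation}

\paragraph{The region $Q\gg Q_s$: inclusive scattering.}
Fix $Y_1>3/2$. Constants in this step may depend on $Y_1$. We show that the last $Y_1$ units of evolution are linear up to a small relative error.

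Let $\tilde N$ be the BFKL evolution of $N(Y-Y_1)$ over the interval $Y_1$. For numbers $n_i\in[0,1]$ and $1\le p\le2$,
$$0\le\sum n_i-\Big[1-\prod(1-n_i)\Big]\le\min\Big\{\sum n_i,\Big(\sum n_i\Big)^2\Big\}\le\Big(\sum n_i\Big)^p .$$
Take $n_i=N(Y-Y_1,\ell+X_i(Y_1),b)$. We apply \eq{NB} and Lemma~\ref{L1} with $\theta=3/5$ and $\gamma=3p/5\in[3/4,1)$. Uniformly in $\gamma$,
$$0\le\tilde N-N\le C\,e^{\gamma(y-\beta/a)}\,\frac{e^{Y_1\chi(\gamma)}}{1-\gamma}.$$
In this range $\chi(\gamma)\le1/(1-\gamma)+C$ and $h_T(\gamma)\le C/(1-\gamma)$. We insert the bound in \eq{DIP} and choose $1-\gamma=\tau^{-1/2}$. For $\tau\ge16$,
\begin{equation}\label{ERR}
0\le\sigma_T[\tilde N]-\sigma_T[N]\le C\,\tau\,e^{-\tau+(Y_1+1)\sqrt\tau}.
\end{equation}

We need a lower bound on $\sigma_T[N]$ that exceeds this error. Follow the larger daughter at each splitting. The logarithm $X^*$ of its squared size is a L\'evy process. For any fixed $Y_2$, \eq{CAS} gives
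$$N(Y,\ell)\ge\E\,N(Y-Y_2,\ell+X^*(Y_2)).$$
Now use \eq{NB} for $\beta\le1$ and keep $y\in[-\tau-1,-\tau]$ in \eq{DIP}. Since $t_s(Y)-t_s(Y-Y_2)\le vY_2$, for large $Y$ we have
\begin{equation}\label{TAG}
\sigma_T[N]\ge c\;\Prob\big(X^*(Y_2)\ge\tau+1+a+vY_2\big).
\end{equation}

In the sector $|w|\ge1$, $|\arg w|\le\pi/3$ we have $|1-w|\le|w|$. This sector and its image under $w\to1-w$ show that $X^*$ makes jumps $s>0$ at a rate of at least $\frac13e^{-s}ds$. So $X^*(Y_2)=\Xi+\Xi'$, where $\Xi$ is a sum of a Poisson number of unit exponential variables, and $\Xi'$ is finite and independent of $\Xi$. The Poisson mean is $\lambda=Y_2/3$.

For $D\ge1$ keep only the term with $n+1$ jumps, where $n=\lfloor\sqrt D\rfloor$. Since $(n!)^2\le D^n$,
$$\Prob(\Xi\ge D)\ge\frac{e^{-\lambda}\lambda^{n+1}}{(n+1)!}\,\frac{e^{-D}D^n}{n!}\ge\frac{e^{-\lambda-D}\lambda^{\sqrt D}}{1+\sqrt D}\qquad(\lambda\ge1).$$
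We choose $\lambda=e^{Y_1+3}$ and $D=\tau+C$. Then \eq{TAG} gives
$$\sigma_T[N]\ge c\,e^{-\tau+(Y_1+2)\sqrt\tau}.$$
By Theorem~\ref{T2}, $\sigma_L[N]\le\sigma_L[\tilde N]\le R_{lin}(Y_1)\,\sigma_T[\tilde N]$. Together with \eq{ERR}, this gives, for all large $Y$ and all $\tau\ge16$,
\begin{equation}\label{RIGHT}
R\le R_{lin}(Y_1)\,\big(1+C\tau e^{-\sqrt\tau}\big).
\end{equation}

\paragraph{Conclusion.}
By \eq{HH} we can choose $H'$ and $Y_1$ with $R_{lin}(Y_1)<H'<H$. By Eqs.~(\ref{LEFT}), (\ref{RD}) and (\ref{RIGHT}), there is a $\tau_0$ such that the ratio is at most $H'$ for $|\tau|\ge\tau_0$ and all large $Y$. The same then holds for $R_*$.

The function $R_*$ is real analytic, because $|K_{0,1}(\omega)|\le K_{0,1}({\rm Re}\,\omega)$ allows complex $\tau$ in \eq{DIP}. It is not constant, so it equals $H$ at finitely many points $\tau_i\in(-\tau_0,\tau_0)$. Put ${\cal M}=\{e^{\tau_i}\}$. Uniform convergence on $[-\tau_0,\tau_0]$ proves parts 1 and 2.

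For a uniform target the limiting cross section is proportional to $W^j(y+c_f)$. The initial condition only shifts $\tau$, and so does not affect $H$.

\subsection{Quark masses}

For a flavour of mass $m$, put $\omega_m^2=\omega^2+m^2r^2$. The kernels become
$$k_T^m=\int_0^1dz\,\big[(z^2+\bar z^2)\,\omega_m^2K_1^2(\omega_m)+m^2r^2K_0^2(\omega_m)\big],\qquad
k_L^m=\int_0^1dz\,4z\bar z\,\omega^2K_0^2(\omega_m).$$
We have $\omega\le\omega_m\le\omega+mr$. The logarithmic derivative of $\omega K_1(\omega)$ is $-K_0/K_1\in(-1,0)$. Therefore
$$k_L^m\le k_L,\qquad e^{-2mr}k_T\le k_T^m\le3k_T,\qquad\mbox{where } mr=(m/Q_s)\,e^{y/2}.$$
We check the three regions in turn.
\begin{enumerate}
\item For bounded $\tau$, dominated convergence gives the same limit $R_*$.
\item For $\tau\ge0$, the mass does not increase $\sigma_L$. It lowers $\sigma_T$ by at most $C(m/Q_s)\,e^{-\tau}\int dy\,e^{-y/2}\sigma^{(j)}$. By \eq{SB} and \eq{ST}, this is a relative change $O(m/Q_s)$, uniformly in $\tau$.
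\item For $Q\ll Q_s$, put $\bar Q=\max(Q,m)$. Then $\sigma_L$ is at most its massless value at $\bar Q$. Also $\sigma_T$ is at least $e^{-2}$ times the massless contribution at $\bar Q$ of the dipoles with $r\le1/\bar Q$. So \eq{LEFT} holds with $|\tau|$ replaced by $\ln(Q_s^2/\bar Q^2)$.
\end{enumerate}
The ratio summed over flavours is a weighted mean of the ratios for single flavours. Since $Q_s/m\to\infty$, the concluding argument of Section~3.3 is unchanged.

\subsection{An explicit gap}

It remains to show that $H>82/365$ for inclusive scattering on a uniform target. The value $R=82/365$ corresponds to $u=\frac14+\mu^2$ with $\mu=1/18$. Suppose that $u\le\frac14+\mu^2$ everywhere for $\sigma=3W$.

Then $G(\tau)=\int ds\,3k(s)W(s-\tau)$, and $g=e^{\tau/2}G$ obeys $g''\ge-\mu^2g$. We shift $W$ so that $g$ attains its maximum $g_m$ at $\tau=0$.

\paragraph{Unitarity makes $g_m$ small.}
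The function $q(s)=g'(-s)/g(-s)$ obeys $q'\le\mu^2+q^2$ and $q(0)=0$. Hence $q\le\mu\tan\mu s$ and $g(-s)\ge g_m\cos\mu s$ for $0\le\mu s<\pi/2$.

From $\omega K_1\le1$ we get $3k\le\frac32k_T\le1$. Since $W$ increases from 0 to 1, it follows that $-G'\le1$. At $s=24$,
$$1\ge-G'(-24)\ge g_m\,e^{12}\Big(\frac12\cos\frac43-\frac1{18}\sin\frac43\Big)>10^4\,g_m .$$

\paragraph{The non-linear term is then small.}
From $3k\le1$ and \eq{MEL},
$$\int_{-1}^\infty3k\,ds\ge\lim_{\gamma\to0}\Big[3h(\gamma)-\frac{e^{-\gamma}}\gamma\Big]=\ln4-2\gamma_E+\frac53>e^{1/2}.$$
Thus $e^{1/2}W(y)\le G(-1-y)\le g_me^{(1+y)/2}$. As $W\le1$, this implies $W(y)\le(g_me^{y/2})^{5/6}$.

Let $B$ be the quadratic term of \eq{BK} for $N=W$, integrated against $3k(y)$. The complex beta integral gives
$$\int dP\,|w|^{5/6}|1-w|^{5/6}=\frac{\Gamma^2(5/12)\,\Gamma(1/6)}{2\,\Gamma^2(7/12)\,\Gamma(5/6)}<5,$$
and $3h(5/6)<20$. Hence $B\le100\,g_m^{5/3}<0.22\,g_m$.

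\paragraph{The front would move too fast.}
Apply Lemma~\ref{L2} to a monotone $f$, and pass to the limit in \eq{CAS} taken over a fixed rapidity interval. This shows that $W(\ell+vY)$ solves \eq{BK}. We integrate that equation against $3k$. By \eq{PHI}, $\Phi(\nu^2)=\int_0^\infty ds\,(1-\cos\nu s)/\sinh(s/2)$. Since $g'(0)=0$, we obtain
$$\frac v2\,g_m=4\ln2\;g_m+\int_0^\infty ds\,\frac{g(s)+g(-s)-2g_m}{2\sinh(s/2)}-B .$$
From $g''\ge-\mu^2g_m$ we have $g(\pm s)\ge g_m(1-\mu^2s^2/2)$. So the integral is at least $-14\zeta(3)\mu^2g_m>-0.06\,g_m$.

It follows that $4\ln2-v/2<0.28$. But $4\ln2-v/2>0.33$. This contradiction completes the proof of Theorem~\ref{T3}. \qed

\section{Resume}

The proposal of Ref.~\cite{THERA} holds at large $Y$ for the exact non-linear equation. The maxima of $F_L/F_T$ and $F^D_L/F^D_T$ both move with $Q_s^2(x)$, for a wide class of initial conditions and profiles and for any quark masses.

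The height of the maximum gives a further test, which is independent of the normalization. Under BFKL evolution the excess over $2/9$ falls as $1/\ln(1/x)$. Under BK evolution a finite excess survives, and only near $Q^2=Q_s^2$.

These results have the following limits.
\begin{enumerate}
\item They hold at leading order and fixed coupling, with $b$ as a parameter. Diffraction means $q\bar q$ production.
\item Theorem~\ref{T2} concerns BFKL evolution. It does not constrain DGLAP fits with a free input.
\item Theorem~\ref{T3} is asymptotic and gives no rate of convergence. We have not shown that ${\cal M}$ is a single point.
\item The number $82/365$ is only a crude lower bound. We have not computed the universal height, which follows from inserting $W$ in \eq{DIP}.
\end{enumerate}

\end{document}
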